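\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\Qed}{\hfill\qedsymbol\medskip}

\begin{document}

\title{Essential Lagrangians in cotangent bundles intersect or interlink}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider two exact Maslov-zero Lagrangians with non-zero wrapped Floer cohomology in the
cotangent bundle of an arbitrary closed manifold. We show that every homotopy class of paths
between them contains either an intersection point or a chord of every uniformly positive
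contact Hamiltonian, with a linear bound on its time-length. In particular, if the Lagrangians
are disjoint, their Legendrian boundaries are interlinked in the sense of Entov and Polterovich.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Interlinking}

Let $Q$ be a closed connected Riemannian manifold of dimension at least two. Write
$\Sigma=ST^*Q$ for its unit cotangent bundle, $\lambda=p\,dq$ for the contact form and $R_t$
for the Reeb flow. A contact Hamiltonian $h:\Sigma\times\R\to\R$ generates a contact isotopy
$\{\varphi_t\}$ with $\varphi_0={\rm id}$. Given disjoint closed Legendrians
$\Lambda_0,\Lambda_1\subset\Sigma$, a {\it chord of $h$ of time-length $T$} is a path
$\varphi_t(x)$, $0\le t\le T$, with $x\in\Lambda_0$ and $\varphi_T(x)\in\Lambda_1$.

Following Entov and Polterovich \cite{EP}, call the ordered pair $(\Lambda_0,\Lambda_1)$
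{\it interlinked} if there is $\mu>0$ such that each $h\ge\kappa>0$ has a chord of time-length
at most $\mu/\kappa$. We allow $h$ to depend on time in an arbitrary way.

It is shown in \cite{EP} that interlinking, for autonomous $h$, follows from the presence of an
infinite bar in a Floer-type barcode of the pair. This leaves the question of which pairs have
such a bar. In \cite{EP}, and in Ganor's version for wrapped Floer homology \cite{Ganor}, the
bar is found by computing the homology of specific pairs, such as two cotangent fibres. We
give a criterion in which the only Floer-theoretic assumption concerns each of the two
Legendrians separately.

\subsection{The pool of Lagrangians}

A Lagrangian $L\subset T^*Q$ is {\it admissible} if it is connected, properly embedded, exact,
has zero Maslov class, and coincides outside a compact set with the cone over a closed
Legendrian $\partial L\subset\Sigma$. We call it {\it essential} if in addition its wrapped Floer
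cohomology $HW(L,L)$ over $\Z_2$ is non-zero.

\begin{exam}
Conormal bundles of closed connected submanifolds are essential \cite{APS}. So is every
admissible $L$ whose mod $2$ intersection number with the zero section is non-zero: then
$HW(L,Q)=HF(L,Q)\ne0$, and this is a unital module over $HW(L,L)$. The property is preserved by
Hamiltonian isotopies which are homogeneous at infinity.
\end{exam}

Let $L_0,L_1$ be admissible. Fix a cotangent fibre $F=T^*_qQ$ and paths from $L_0$ to $F$ and
from $F$ to $L_1$. Put $G=\pi_1(Q,q)$ and let $G_i\subset G$ be the image of $\pi_1(L_i)$.
Homotopy classes of paths from $L_0$ to $L_1$, called simply {\it classes} below, are the double
cosets $c\in G_0\backslash G/G_1$. Fix a finite symmetric generating set of $G$ and let $|c|$ be
the least word length of an element of $c$. A point of $L_0\cap L_1$, viewed as a constant path,
has a class. So does a chord from $\partial L_0$ to $\partial L_1$, once $\Sigma$ is identified
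with a high level set of $|p|$.

\begin{thm}\label{thm-main}
Let $L_0,L_1\subset T^*Q$ be essential Lagrangians with disjoint boundaries
$\Lambda_0,\Lambda_1$. Then there is $C>0$ such that for every class $c$ at least one of the
following holds.

\smallskip\noindent
A. The class $c$ contains a point of $L_0\cap L_1$.

\smallskip\noindent
B. Every time-dependent contact Hamiltonian $h\ge\kappa>0$ has a chord from $\Lambda_0$ to
$\Lambda_1$ in the class $c$, of time-length at most $C(1+|c|)/\kappa$.
\end{thm}

The theorem and its corollaries are proved in Section~\ref{sec-dyn}.

\subsection{Sample applications}

\begin{cor}\label{cor-disjoint}
If $L_0,L_1$ are disjoint essential Lagrangians, then both $(\Lambda_0,\Lambda_1)$ and
$(\Lambda_1,\Lambda_0)$ are interlinked. This remains true after any Legendrian isotopy of the
link $\Lambda_0\sqcup\Lambda_1$.
\end{cor}

When the fundamental group is large, the Lagrangians may intersect in any way.

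\begin{cor}\label{cor-growth}
In the setting of Theorem~\ref{thm-main} there is $m\ge0$ such that each $h\ge\kappa>0$ has at
least
\[
\#\{\,c\ :\ C(1+|c|)\le\kappa T\,\}-m
\]
pairwise non-homotopic chords of time-length at most $T$. If $G_0\backslash G/G_1$ is infinite,
the pair $(\Lambda_0,\Lambda_1)$ is interlinked.
\end{cor}

For instance, if $\pi_1(Q)$ is infinite, any two disjoint Legendrians bounding simply connected
essential Lagrangians are interlinked, and the number of chords grows at least as fast as
$\pi_1(Q)$. Read in the other direction, Theorem~\ref{thm-main} is an intersection theorem: if
one Reeb flow has no chord from $\Lambda_0$ to $\Lambda_1$, then any two essential fillings of
these Legendrians meet in every class.

The last application concerns Hamiltonians which change sign. It is a quantitative counterpart
of the result on large conformal factors in \cite{EP}.

\begin{cor}\label{cor-conformal}
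Let $L_0,L_1$ be disjoint essential Lagrangians. There is $\mu>0$ with the following property.
Let $h$ be an autonomous contact Hamiltonian with $h|_{\Lambda_0}\ge0$ and
$h|_{\Lambda_1}\le-\Delta<0$, and write $\varphi_t^*\lambda=e^{g_t}\lambda$. Then
\[
\int_0^\infty\min_\Sigma e^{g_t}\,dt\le\frac{\mu}{\Delta}.
\]
\end{cor}

\begin{rem}
Alternative A cannot be omitted. The conormal bundles of the two coordinate circles in the flat
$2$-torus are essential and meet at one point, and no orbit of the geodesic flow joins their
boundaries.

The assumption that the Lagrangians are essential cannot be omitted either. Given $L_1$, take a
standard tube around a transverse circle disjoint from $\Lambda_1$. The tube is invariant under
the Reeb flow of a suitable contact form. A small standard Legendrian unknot in the tube bounds
an admissible disc disjoint from $L_1$, and its orbits never reach $\Lambda_1$.
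\end{rem}

\begin{rem}[What is not proved]
The central problem in this direction is Arnold's chord conjecture, which concerns chords from
a Legendrian to itself. For cosphere bundles it has been proved for conormal bundles
\cite{BCS}, and for all Legendrians over certain bases, including products of spheres and
compact rank one symmetric spaces \cite{BC,GZ,Sh}. See also \cite{Rabah} for an alternative
between self-chords and chords to a specific link. The present paper falls short of the
conjecture for a general base. It also does not characterize all interlinked pairs: the
criterion is only sufficient, and it requires Maslov-zero fillings.
\end{rem}

\subsection{Scheme of the proof}

Non-vanishing of $HW(L_0,L_0)$ and $HW(L_1,L_1)$ does not formally imply non-vanishing of
$HW(L_0,L_1)$, because a tensor product of non-zero modules over $\Z_2[G]$ can vanish. We twist
by the local system of the universal cover. In the top degree the twisted group is then a tensor
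product {\sl over the field $\Z_2$} of two non-zero spaces, one depending on $L_0$ and the other
on $L_1$ (Proposition~\ref{prop-kunneth}). This produces an infinite bar in every class.

The deep input is the theorem that a cotangent fibre generates the wrapped Fukaya category
\cite{Ab-gen,CDGG,GPS2}. The use of extreme degrees and of infinite rank local systems is
borrowed from the work of Fukaya--Seidel--Smith \cite{FSS} and Abouzaid \cite{Ab-nearby} on
closed exact Lagrangians. The principle that infinite bars force chords is that of
\cite{EP,Ganor}. The comparison of positive isotopies which we use to implement it goes back to
Eliashberg and Polterovich \cite{ElP}; see \cite{AA} for its relation to interlinking.

\subsection{Plan of the paper}

Section~\ref{sec-floer} collects the facts on wrapped Floer cohomology that we need.
Section~\ref{sec-bars} constructs the infinite bars. Section~\ref{sec-dyn} turns them into
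chords.

\section{Wrapped Floer cohomology}\label{sec-floer}

We work over $\Z_2$, fix a grading on each admissible Lagrangian, and use the construction of
the wrapped Fukaya category $\cW$ of $T^*Q$ in \cite[\S3]{GPS1}. A Legendrian isotopy
$\iota_t:\Lambda\to\Sigma$ is {\it positive} (respectively {\it non-negative}) if
$\lambda(\partial_t\iota_t)>0$ (respectively $\ge0$). Isotopies of admissible Lagrangians are
always conical outside a fixed compact set. Such an isotopy is a {\it wrapping} if its boundary
isotopy is positive. We also write $R_t$ for the flow of a fixed Hamiltonian on $T^*Q$ equal to
$|p|$ near infinity.

Let $V$ be a local system of $\Z_2$-vector spaces on $T^*Q$, of any rank. For transverse $K,L$
with disjoint boundaries put
\[
CF(K,L;V)=\bigoplus_{x\in K\cap L}V_x .
\]
Each holomorphic strip, and each holomorphic polygon with boundary on $K_0,\dots,K_j,L$, is
weighted by the parallel transport of $V$ along its side on $L$. The moduli spaces are those of
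the untwisted theory and all sums are finite, so the twisting needs no new analysis
(cf.\ \cite{Ab-nearby}). The construction has the following standard properties.

\medskip\noindent
{\bf (W1)} The group $HW(K,L;V)$ is the direct limit of the groups $HF(K',L;V)$ over the
wrappings $K'$ of $K$. In particular, if $K''$ is a further wrapping of $K'$, the map
$HF(K',L;V)\to HW(K,L;V)$ factors through $HF(K'',L;V)$.

\medskip\noindent
{\bf (W2)} For fixed $L$ and $V$, the groups $HW(K,L;V)$ are the cohomology of an
$A_\infty$-module over $\cW$, namely the localization of $CF(\,\cdot\,,L;V)$. The action
\[
HW(K_0,K_1)\otimes HW(K_1,L;V)\to HW(K_0,L;V)
\]
is given by counting triangles.

\medskip\noindent
{\bf (W3)} If $K'$ comes with an isotopy from $K$, then a point of $K'\cap L$ determines a path
from $K$ to $L$, its track under the isotopy. The groups above split as direct sums over the
homotopy classes of these paths. The maps in (W1) preserve the splitting, and the product
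concatenates classes.

\medskip\noindent
{\bf (W4)} Let $HW^{<\tau}(K,L;V)$ be the union of the images of $HF(R_\sigma K,L;V)$ in
$HW(K,L;V)$ over the generic $\sigma\in(0,\tau)$. These subspaces exhaust $HW(K,L;V)$, since the
Reeb flow is cofinal among wrappings. They respect the splitting, and
$HW^{<\sigma}\cdot HW^{<\tau}\subset HW^{<\sigma+\tau}$.

\medskip
We use two theorems about the cotangent fibre $F$.

\begin{thm}[\cite{Ab-gen}, \cite{CDGG}, \cite{GPS2}]\label{thm-gen}
Every admissible Lagrangian is quasi-isomorphic, in the category of twisted complexes over
$\cW$, to a finite iterated cone of shifts of $F$.
\end{thm}

\begin{thm}[\cite{AS}, \cite{Ab-loops}]\label{thm-loops}
There is a ring isomorphism $HW^*(F,F)\cong H_{-*}(\Omega_qQ;\Z_2)$ respecting homotopy
classes. Thus $HW^j(F,F)=0$ for $j>0$, and $HW^0(F,F)=\Z_2[G]$, where the basis element $e_g$
lies in the class $g$.
\end{thm}

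\section{Infinite bars}\label{sec-bars}

From now on $V$ is the local system of the universal cover: $V_x$ is the vector space whose
basis is the set of lifts of $x$. Its stalk $V_q$ is a free $\Z_2[G]$-module of rank one,
generated by a chosen lift $v_0$ of $q$.

\begin{lemma}\label{lem-top}
If $L$ is essential, then $HW^*(L,F)$ and $HW^*(F,L)$ are non-zero and vanish in all
sufficiently large degrees.
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{lem-top}:}
The vanishing follows from Theorems~\ref{thm-gen} and \ref{thm-loops} and the long exact
sequences of the cones. If either group were zero, the same exact sequences, applied in the other
variable, would give $HW(L,L)=0$.
\Qed

\begin{lemma}\label{lem-diag}
There is an isomorphism $HW^*(F,L;V)\cong HW^*(F,L)\otimes V_q$ which respects classes and the
filtration (W4), and under which
\[
e_g\cdot(b\otimes v)=(e_g\cdot b)\otimes gv .
\]
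Here $v\mapsto gv$ is the monodromy of $V$.
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{lem-diag}:}
Since $F$ is contractible, a wrapping isotopy from $F$ to $F'$ identifies $V|_{F'}$ with the
constant system $V_q$. The local system $V$ is defined on all of $T^*Q$. Hence the parallel
transport along the $L$-side of a polygon equals the transport along the rest of its boundary.

For a strip between $F'$ and $L$, this transport is the identity of $V_q$. Therefore
$CF(F',L;V)=CF(F',L)\otimes V_q$ as complexes. For a triangle with sides on $F''$, $F'$, $L$,
the transport is the discrepancy between the trivializations of $V|_{F''}$ and $V|_{F'}$ at the
corner in $F''\cap F'$. If the corner has class $g$, this is the monodromy of $g$.
Continuation maps are products with elements of the trivial class, so they act as the identity
on $V_q$. Passing to the direct limit proves all the claims.
\Qed

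Let $L_0,L_1$ be essential. Let $s_0$ and $s_1$ be the top non-zero degrees of $HW^*(L_0,F)$ and
$HW^*(F,L_1)$, and put
\[
A=HW^{s_0}(L_0,F),\qquad B=HW^{s_1}(F,L_1).
\]

\begin{prop}\label{prop-kunneth}
The map
\[
A\otimes_{\Z_2}B\to HW^{s_0+s_1}(L_0,L_1;V),\qquad a\otimes b\mapsto a\cdot(b\otimes v_0),
\]
is an isomorphism.
\end{prop}

\noindent{\bf Proof of Proposition~\ref{prop-kunneth}:}
Let $\cM$ be the module of (W2) for $L_1$ and $V$. Replace $\cW$ and $\cM$ by a
quasi-equivalent differential graded category and module, and put $\Omega=\cW(F,F)$. For every
twisted complex $K$, the module action gives a natural map
\begin{equation}\label{eq-eval}
\cW(K,F)\otimes^{\bf L}_{\Omega}\cM(F)\to\cM(K).
\end{equation}
It is a quasi-isomorphism for $K=F$. The class of $K$ for which it is a quasi-isomorphism is
closed under shifts and cones. By Theorem~\ref{thm-gen} this class contains $L_0$.

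We compute the top cohomology of the left-hand side of \eqref{eq-eval} for $K=L_0$. By
Theorem~\ref{thm-loops}, the truncation $\tau_{\le0}\Omega$ is a quasi-isomorphic subalgebra of
$\Omega$. By Lemma~\ref{lem-diag}, the top cohomology of $\cM(F)$ is $B\otimes V_q$, in degree
$s_1$. So we may replace the three complexes by
\[
\tau_{\le s_0}\cW(L_0,F),\qquad\tau_{\le0}\Omega,\qquad\tau_{\le s_1}\cM(F).
\]
In the bar complex of these truncations, a term with $j$ factors from the algebra has degree at
most $s_0+s_1-j$. Only $j=0$ and $j=1$ affect the cohomology in degree $s_0+s_1$, and they give
the usual presentation of a tensor product. Hence the product induces an isomorphism
\begin{equation}\label{eq-top}
A\otimes_{\Z_2[G]}(B\otimes V_q)\cong HW^{s_0+s_1}(L_0,L_1;V).
\end{equation}

By Lemma~\ref{lem-diag}, $G$ acts diagonally on $B\otimes V_q$. The vectors $gv_0$, $g\in G$,
form a basis of $V_q$, and each $e_g$ acts invertibly on $B$. Therefore
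\[
\Z_2[G]\otimes B\to B\otimes V_q,\qquad e_g\otimes b\mapsto(e_g\cdot b)\otimes gv_0,
\]
is an isomorphism of $\Z_2[G]$-modules, where $G$ acts on the source through the first factor
only. It identifies the left-hand side of \eqref{eq-top} with $A\otimes_{\Z_2}B$, as claimed.
\Qed

For a class $c$ let $HW_c$ denote the corresponding summand, and put
\[
l_c=\inf\{\,\tau>0\ :\ HW^{<\tau}_c(L_0,L_1;V)\ne0\,\}\in[0,+\infty].
\]
This number plays the role of the smallest left end of an infinite bar in \cite{EP}.

\begin{thm}\label{thm-bars}
There is $C>0$ such that $l_c<C(1+|c|)$ for every class $c$.
\end{thm}

\noindent{\bf Proof of Theorem~\ref{thm-bars}:}
The space $A$ splits over the cosets $G_0\backslash G$, and $B$ splits over $G/G_1$. Pick
non-zero elements $a\in A$ and $b\in B$, each lying in a single summand. After multiplying them
by suitable invertible elements $e_g$, we may assume that both lie in the trivial cosets.

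By (W4) there is $C_0>0$ such that $a$, $b$ and the elements $e_g$ for all generators $g$ lie in
the respective subspaces $HW^{<C_0}$. Write $c=G_0gG_1$, where $g$ is a product of $|c|$
generators. Then $e_g\cdot b\ne0$, so by Proposition~\ref{prop-kunneth}
\[
a\cdot\big((e_g\cdot b)\otimes v_0\big)\ne0 .
\]
This element lies in the class $c$ by (W3), and in $HW^{<C_0(|c|+2)}$ by (W4). Take $C=3C_0$.
\Qed

\section{Applications to contact dynamics}\label{sec-dyn}

\subsection{Isotopies which overtake the Reeb flow}

Let $\iota_t:\Lambda_0\to\Sigma$, $0\le t\le T$, be a Legendrian isotopy starting at the
inclusion. A {\it crossing} is a pair $(x,t)$ with $\iota_t(x)\in\Lambda_1$. Its class is the
class of the path $\iota_s(x)$, $0\le s\le t$.

\begin{defin}
The isotopy {\it overtakes time $\tau$} if, as a path of Legendrian submanifolds, it is
homotopic with fixed endpoints to the path $R_s\Lambda_0$, $0\le s\le\tau$, followed by a positive
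isotopy.
\end{defin}

A concatenation of positive isotopies can be smoothed to a positive isotopy. Hence an isotopy
which overtakes time $\tau$ overtakes all smaller positive times.

\begin{lemma}\label{lem-overtake}
Let $\Lambda^t$, $0\le t\le T$, be a non-negative isotopy starting at $\Lambda_0$. Let
$k:[0,T]\to(0,\infty)$ be smooth and put $\tau=\int_0^Tk\,dt$.

\smallskip\noindent
(i) If $\varphi_t$ is generated by a contact Hamiltonian greater than $k(t)$, then
$\varphi_t\Lambda^t$ overtakes time $\tau$.

\smallskip\noindent
(ii) If $\eta_t$ is generated by a contact Hamiltonian less than $-k(t)$, then
$\eta_t^{-1}\Lambda^t$ overtakes time $\tau$.
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{lem-overtake}:}
Put $u(t)=\int_t^Tk$. The Reeb flow preserves $\lambda$, so in case (i) the path
$R_{u(t)}\varphi_t$ has a positive contact Hamiltonian. Hence $R_{u(t)}\varphi_t\Lambda^t$ is a
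positive isotopy from $R_\tau\Lambda_0$ to $\varphi_T\Lambda^T$. The family
$R_s\varphi_t\Lambda^t$, $0\le s\le u(t)$, provides the required homotopy.

In case (ii) the path $R_{-u(t)}\eta_t$ has a negative Hamiltonian, so its inverse
$\eta_t^{-1}R_{u(t)}$ has a positive one. Argue in the same way with the family
$\eta_t^{-1}R_s\Lambda^t$.
\Qed

\begin{prop}\label{prop-cross}
Assume that the class $c$ contains no point of $L_0\cap L_1$. Then every Legendrian isotopy
of $\Lambda_0$ which overtakes a time $\tau>l_c$ has a crossing in the class $c$.
\end{prop}

\noindent{\bf Proof of Proposition~\ref{prop-cross}:}
Suppose that $\iota_t$ has no such crossing. We claim that there is $\epsilon>0$ with the
following property:

\begin{itemize}
\item[$(*)$] if $|\theta|\le\epsilon$ and $R_\theta\iota_t(x)\in\Lambda_1$, then the path
$\iota_s(x)$, $0\le s\le t$, followed by the Reeb segment of time $\theta$, is not in the
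class $c$.
\end{itemize}

\noindent
Otherwise there would be such triples $(x_j,t_j,\theta_j)$ in the class $c$ with $\theta_j\to0$.
A subsequence converges to a crossing. Since $C^0$-close paths from $L_0$ to $L_1$ are homotopic,
this crossing is in the class $c$, which is excluded.

Replace $\iota_t$ by $R_{\delta t}\iota_t$ for a small generic $\delta>0$. The new isotopy still
overtakes time $\tau$ and satisfies $(*)$ with a smaller $\epsilon$. By Sard's theorem the
lengths of Reeb chords between two Legendrians form a null set, so now
$\iota_T(\Lambda_0)\cap\Lambda_1=\emptyset$. Decreasing $\tau$ slightly, we may also assume that
the map
\begin{equation}\label{eq-nonzero}
HF_c(R_\tau L_0,L_1;V)\to HW_c(L_0,L_1;V)
\end{equation}
is defined and non-zero.

\medskip\noindent{\sc Step 1: a slow trace of the isotopy.}
We use the construction of Eliashberg and Gromov \cite{EG}. Identify the complement of the zero
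section with $\R(\rho)\times\Sigma$, with Liouville form $e^\rho\lambda$. Choose $\rho_0$ so that
$L_0$ and $L_1$ are conical for $\rho\ge\rho_0$. Let $\chi:\R\to[0,T]$ be smooth, equal to $0$
for $\rho\le\rho_0+1$ and to $T$ for large $\rho$. Put $f_t=\lambda(\partial_t\iota_t)$ and
\[
\theta(\rho,x)=\chi'(\rho)f_{\chi(\rho)}(x),\qquad
\Phi(\rho,x)=\big(\rho,\,R_{\theta(\rho,x)}\iota_{\chi(\rho)}(x)\big).
\]
Then $\Phi^*(e^\rho\lambda)=e^\rho(\theta\,d\rho+d\theta)=d(e^\rho\theta)$. If $|\chi'|$ is small
enough, then $|\theta|\le\epsilon$, and each slice $\Phi(\rho,\cdot)$ is $C^1$-close to one of
the embeddings $\iota_t$, so that $\Phi$ is an embedding.

Replacing the end of $L_0$ by the image of $\Phi$ gives an admissible Lagrangian $L'$. Using
$s\chi$, $0\le s\le1$, in place of $\chi$ gives an isotopy from $L_0$ to $L'$ whose boundary is
$\iota_{sT}$. No point of $L'\cap L_1$ lies in the class $c$. For the points of the unmodified
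part of $L_0$ this is the assumption of the proposition, and for the points of the end it is
$(*)$. The same is true after a small compactly supported perturbation making $L'$ transverse to
$L_1$. Hence
\begin{equation}\label{eq-zero}
HF_c(L',L_1;V)=0 .
\end{equation}

\medskip\noindent{\sc Step 2: $L'$ is a wrapping of $R_\tau L_0$.}
Consider the Lagrangian isotopy which runs from $R_\tau L_0$ back to $L_0$ and then to $L'$.
Since $\iota_t$ overtakes time $\tau$, its boundary is homotopic with fixed endpoints to a
positive isotopy. By the parametric isotopy extension theorem, this homotopy is induced by a
family of contact isotopies, trivial at the two endpoints. Lift them to Hamiltonian isotopies of
$T^*Q$, homogeneous at infinity, and apply the lifts to the Lagrangian isotopy. The result is a
wrapping from $R_\tau L_0$ to $L'$. It is homotopic to the original isotopy, so it assigns the
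same classes to the points of $L'\cap L_1$.

By (W1) and (W3), the non-zero map \eqref{eq-nonzero} factors through the zero group
\eqref{eq-zero}. This contradiction proves the proposition.
\Qed

\subsection{Proofs of the main results}

\noindent{\bf Proof of Theorem~\ref{thm-main}:}
Take $C$ from Theorem~\ref{thm-bars} and suppose that alternative A fails for $c$. Put
$T=C(1+|c|)/\kappa$, so that $\kappa T>l_c$. Choose a constant $k\in(0,\kappa)$ with $kT>l_c$.
By Lemma~\ref{lem-overtake}(i) with $\Lambda^t=\Lambda_0$, the isotopy $\varphi_t\Lambda_0$,
$0\le t\le T$, overtakes time $kT$. By Proposition~\ref{prop-cross} it has a crossing in the
class $c$, and this crossing is the required chord.
\Qed

\noindent{\bf Proof of Corollary~\ref{cor-disjoint}:}
Apply Theorem~\ref{thm-main} to $(L_0,L_1)$ and to $(L_1,L_0)$, with any class. A Legendrian
isotopy of the link extends to a contact isotopy, which lifts to a Hamiltonian isotopy of $T^*Q$
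homogeneous at infinity. The images of $L_0,L_1$ under it are again disjoint and essential.
\Qed

\noindent{\bf Proof of Corollary~\ref{cor-growth}:}
The set $L_0\cap L_1$ is compact and the class is a locally constant function on it. Hence
alternative A holds for only a finite number $m$ of classes. Alternative B holds for all the
others.
\Qed

\noindent{\bf Proof of Corollary~\ref{cor-conformal}:}
Fix a class $c$ and a number $\mu>l_c$. Since $h$ is autonomous, $h\circ\varphi_t=e^{g_t}h$.
Therefore the isotopy $\Lambda^t=\varphi_t\Lambda_0$ is non-negative, and
\[
h\le-\Delta\min_\Sigma e^{g_t}\quad\text{on }\varphi_t\Lambda_1 .
\]
Fix $T>0$ and a smooth function $k$ on $[0,T]$ with $0<k(t)<\Delta\min_\Sigma e^{g_t}$.
Interpolating between $h$ and a large negative constant, we get a time-dependent contact
Hamiltonian which equals $h$ near $\varphi_t\Lambda_1$ and is less than $-k(t)$ everywhere. Its
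flow $\eta_t$ agrees with $\varphi_t$ on $\Lambda_1$.

The isotopy $\eta_t^{-1}\varphi_t\Lambda_0$ has no crossings, because $\varphi_t\Lambda_0$ is
disjoint from $\varphi_t\Lambda_1=\eta_t\Lambda_1$. By Lemma~\ref{lem-overtake}(ii) it overtakes
time $\int_0^Tk\,dt$. Proposition~\ref{prop-cross} then gives $\int_0^Tk\,dt\le l_c<\mu$. It
remains to take the supremum over $k$ and $T$.
\Qed

\end{document}
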